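\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\title{Widths of weighted Sobolev classes on a John domain:\\
a proof without trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Sup}{Assumption}
\newtheorem{Lem}{Lemma}
\renewcommand{\thetrma}{\Alph{trma}}
\renewcommand{\proofname}{\bf Proof}
\begin{document}
\maketitle

\section{Introduction}

We give a short proof of Vasil'eva's theorem \cite[Theorem 1]{V} on the
Kolmogorov, linear and Gelfand widths of weighted Sobolev classes on a
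John domain. All cases of the theorem are covered, with the same
dependence of the constants on the parameters.

Throughout, $1<p\le\infty$, $1\le q<\infty$, $r\in\N$ and
$$
\delta:=r+\frac dq-\frac dp>0,\qquad \eta:=\Bigl(\frac1q-\frac1p\Bigr)_+ .
$$
Given weights $g$, $v$ on a bounded domain $\Omega\subset\R^d$, the class
$W^r_{p,g}(\Omega)$ consists of the locally integrable functions $f$ with
$\|\nabla^rf/g\|_{L_p(\Omega)}\le1$. Here $\nabla^rf$ is the vector of
distributional derivatives of order $r$, measured in the maximum norm. The
space $L_{q,v}(\Omega)$ has the norm $\|f\|_{q,v}=\|fv\|_{L_q(\Omega)}$.
Closed Euclidean balls are written $B_t(x)$.

\begin{Def}\label{john}
A bounded domain $\Omega$ is a John domain of class ${\bf FC}(a)$, $a>0$,
if every $x\in\Omega$ is joined to a fixed point $x_*\in\Omega$ by a curve
$\gamma_x:[0,T(x)]\to\Omega$, parametrized by arc length from $x$, such
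that $B_{at}(\gamma_x(t))\subset\Omega$ for all $t\in[0,T(x)]$.
\end{Def}

The Kolmogorov, linear and Gelfand widths of a subset $W$ of a normed
space $Y$ are, in this order,
$$
\inf_{\dim L\le n}\,\sup_{f\in W}\dist(f,L),\qquad
\inf_{{\rm rk}\,E\le n}\,\sup_{f\in W}\|f-Ef\|,\qquad
\inf_{E:Y\to\R^n}\,\sup_{f\in W\cap\ker E}\|f\|,
$$
where $L$ is a subspace of $Y$ and the operators $E$ are linear and
continuous on $Y$. We let $\vartheta_n(W,Y)$ stand for any one of the
three and put, accordingly, $\hat q=q$, $\hat q=\min\{q,p'\}$ or
$\hat q=p'$, where $\frac1p+\frac1{p'}=1$.

For $g=v=1$ the widths on a John domain have the same orders as on a cube.
This was shown by Vasil'eva \cite{Vjohn} and, more simply, by Besov
\cite{Besov}. Weights that are singular on a part of the boundary can
change the orders, and these were found in \cite{V}. The proof there uses
a tree of Whitney cubes and balanced partitions of trees \cite{Vjohn}, an
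embedding theorem based on a two-weighted Hardy inequality on a tree
\cite{Vemb,Vemb2}, a theorem on function classes with a tree-like
structure, and multi-parameter sums estimated as in \cite{Vbes}. Later
papers, for example \cite{Vlim,Vhol}, rely on the same scheme.

We now list the hypotheses of the theorem.

\begin{Def}[see \cite{Bricchi}]\label{hset}
Let $h$ be positive and nondecreasing on $(0,1]$. A nonempty compact set
$\Gamma\subset\R^d$ is an $h$-set if it is the support of a finite measure
$\mu$ such that $\hat c^{-1}h(t)\le\mu(B_t(x))\le\hat c\,h(t)$ for some
$\hat c\ge1$ and all $x\in\Gamma$, $0<t\le1$.
\end{Def}

A positive locally absolutely continuous function $F$ on $(0,\infty)$ will
be called {\it slow} at $0$ (at $\infty$) if $tF'(t)/F(t)\to0$ as $t\to0$
(as $t\to\infty$). Let $\Omega\subset[-\frac12,\frac12]^d$,
$\Omega\in{\bf FC}(a)$, let $\Gamma\subset\partial\Omega$ be an $h$-set,
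and write $d_\Gamma(x)=\dist(x,\Gamma)$. We assume that
$h(t)=t^\theta\Lambda(t)$ for small $t$, where $0\le\theta<d$, and that
$$
g=\varphi_g(d_\Gamma),\quad v=\varphi_v(d_\Gamma),\quad
\varphi_g(t)=t^{-\beta_g}\Psi_g(t),\quad
\varphi_v(t)=t^{-\beta_v}\Psi_v(t),
$$
where $\Lambda$, $\Psi_g$, $\Psi_v$ are slow at $0$. Put
$\beta=\beta_g+\beta_v$, $\Psi=\Psi_g\Psi_v$. We require that
\begin{equation}\label{muck}
\beta_vq<d-\theta
\end{equation}
and that either
$$
\text{a) }\ \beta<\delta-\theta\eta\qquad\text{or}\qquad
\text{b) }\ \beta=\delta-\theta\eta .
$$
In case b) it is further required that, for small $t$,
\begin{gather*}
\Lambda(t)=|\log t|^\gamma\tau(|\log t|),\\
\Psi_g(t)=|\log t|^{-\alpha_g}\rho_g(|\log t|),\qquad
\Psi_v(t)=|\log t|^{-\alpha_v}\rho_v(|\log t|),
\end{gather*}
where $\log=\log_2$, the functions $\tau$, $\rho_g$, $\rho_v$ are slow at
$\infty$, and
\begin{equation}\label{alpha}
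\alpha:=\alpha_g+\alpha_v>(1-\gamma)\eta,\qquad
\gamma<0\ \text{ if }\ \theta=0 .
\end{equation}
Put $\rho=\rho_g\rho_v$, $R=\diam\Omega$,
$\mathfrak Z=(r,d,p,q,\varphi_g,\varphi_v,h,a,\hat c)$ and
$\mathfrak Z_*=(\mathfrak Z,R)$.

If $s>0$ and $\psi$ is slow at $\infty$, then $y\mapsto y^s\psi(y)$ is
invertible near infinity (Lemma \ref{slow}). We write the inverse as
$x^{1/s}\varphi_{s,\psi}(x)$. Let $\psi_\Lambda(y)=1/\Lambda(1/y)$. There
are four cases, which we number as in \cite{V}.
\begin{enumerate}
\item $\theta>0$ and a) holds. We set
$$
\lambda=\frac{\delta-\beta}{\theta},\qquad
\sigma(x)=\Psi\Bigl(\frac1{x^{1/\theta}\varphi_{\theta,\psi_\Lambda}(x)}\Bigr)
\,\varphi_{\theta,\psi_\Lambda}(x)^{\beta-\delta}.
$$
\item $\theta>0$ and b) holds.
\item $\theta=0$ and b) holds. We set
$$
\lambda=\frac{\alpha}{1-\gamma},\qquad
\sigma(x)=\rho\bigl(x^{\frac1{1-\gamma}}\varphi_{1-\gamma,1/\tau}(x)\bigr)
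\,\varphi_{1-\gamma,1/\tau}(x)^{-\alpha}.
$$
\item $\theta=0$ and a) holds. We set $\lambda=+\infty$, $\sigma\equiv1$.
\end{enumerate}

\begin{Trm}[Vasil'eva \cite{V}]\label{main}
Write $\vartheta_n=\vartheta_n(W^r_{p,g}(\Omega),L_{q,v}(\Omega))$. The
following relations hold for $n\ge n_0(\mathfrak Z)$, with constants
depending only on $\mathfrak Z_*$.

In case {\rm 2},
$$
\vartheta_n\asymp(\log n)^{-\alpha+(1-\gamma)\eta}\,\rho(\log n)\,
\tau(\log n)^{-\eta}.
$$

In cases {\rm 1, 3, 4} define $\theta_j$ and $\sigma_j$ as follows.
\begin{itemize}
\item If $p\ge q$ or $\hat q\le2$, then $\theta_1=\frac\delta d-\eta$,
$\theta_2=\lambda-\eta$, $\sigma_1=1$, $\sigma_2=\sigma$.
\item If $p<q$ and $\hat q>2$, then, with
$\kappa=\min\{\frac1p-\frac1q,\frac12-\frac1{\hat q}\}$,
\begin{gather*}
\theta_1=\frac\delta d+\kappa,\quad\theta_2=\frac{\hat q\delta}{2d},\quad
\theta_3=\lambda+\kappa,\quad\theta_4=\frac{\hat q\lambda}2,\\
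\sigma_1=\sigma_2=1,\quad\sigma_3(n)=\sigma(n),\quad
\sigma_4(n)=\sigma(n^{\hat q/2}).
\end{gather*}
\end{itemize}
If $\min_j\theta_j$ is attained at exactly one index $j_*$, then
$\vartheta_n\asymp n^{-\theta_{j_*}}\sigma_{j_*}(n)$.
\end{Trm}

In \cite{V} lengths and distances may be taken in any norm on $\R^d$.
Passing to the Euclidean norm changes $a$, $R$ and the weights by bounded
factors only.

To prove the theorem we expand $f$ along the John curves into a single
series of polynomial pieces. A piece has size $2^{-j-m}$, and its
coefficient is computed on a ball at distance about $2^{-j}$ from
$\Gamma$. The main point is that the pieces with a given $m$ and {\it all}
$j$ factor through one diagonal operator from $l_p$ to $l_q$. This
replaces the trees, their partitions and the Hardy inequality, and it
gives the embedding as well. Case 2 then follows by truncating the series.
In the other cases a regrouping leaves one sequence of dyadic blocks, as
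for a cube. Apart from textbook analysis, only the classical Theorems
\ref{ps}--\ref{poinc} below are used.

Several ingredients are known, although we prove them. Telescoping along a
chain of balls is standard (see Haj\l asz and Koskela \cite{HK}), and the
non-weighted Lemma \ref{expansion} plays the role of the piecewise
polynomial constructions in \cite{BS,Besov,Vjohn}. Lemma \ref{tube} is the
Aikawa, or $A_1$, property of distance weights \cite{Aikawa,DILTV}. A
small spare power, as in the proof of Lemma \ref{check}, is also used for
summation operators on trees in \cite[\S2]{Vhol}. The reduction to
finite-dimensional balls is Maiorov's method \cite{Maiorov}. The geometric
distribution of ranks and the lower estimate by disjoint bumps are
customary, and both appear in \cite{V}.

\section{Notation}

We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if
$A\lesssim B\lesssim A$. Unless stated otherwise, $C$ depends only on
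$\mathfrak Z_*$ and on auxiliary exponents such as $\varepsilon$, which
are eventually fixed in terms of $\mathfrak Z$. Lebesgue measure is
denoted by $\mes$, and the indicator of a set $E$ by $\chi_E$.

The norm of $l_p$ is $\|\cdot\|_p$; for $\eta=0$ we read $1/\eta$ as
$\infty$. Let $B^N_p$ be the unit ball of $l^N_p$, and let
$B^N_p({\bf u})$ be its image under the diagonal operator with entries
${\bf u}=(u_1,\dots,u_N)$. We abbreviate
$$
\Phi(n,N)=\vartheta_n(B^N_p,l^N_q).
$$
Thus $\Phi(0,N)=N^\eta$, and $\Phi(n,N)=0$ for $n\ge N$.

A positive function $F$ on $[1,\infty)$ {\it has index} $s\in\R$ if for
each $\varepsilon>0$
\begin{equation}\label{index}
(y/x)^{s-\varepsilon}\lesssim F(y)/F(x)\lesssim(y/x)^{s+\varepsilon},
\qquad1\le x\le y .
\end{equation}
Functions given only for large arguments are continued to $[1,\infty)$ by
a constant. Indices add under multiplication. They multiply under taking
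powers and under composition with a nondecreasing inner function $\ge1$.
By (\ref{index}), $F(x)\asymp F(y)$ when $x\asymp y$, and
\begin{equation}\label{sums}
\sum_{j=1}^JF(j)\asymp JF(J)\ \text{ if }s>-1,\qquad
\sum_{j=J}^\infty F(j)\asymp JF(J)\ \text{ if }s<-1 .
\end{equation}

\section{Preliminaries}

\begin{trma}[Pietsch \cite{Pietsch}, Stesin \cite{Stesin}]\label{ps}
If $p\ge q$, $u_1\ge\dots\ge u_N>0$ and $0\le n<N$, then
$\vartheta_n(B^N_p({\bf u}),l^N_q)=\|(u_{n+1},\dots,u_N)\|_{1/\eta}$.
\end{trma}

\begin{trma}[Kashin \cite{Kashin}, Gluskin \cite{Gluskin}]\label{kg}
Let $1<p<q<\infty$ and $1\le n\le N/2$. If $\hat q\le2$, then
$\Phi(n,N)\asymp1$. If $\hat q>2$, then
\begin{equation}\label{glus}
\Phi(n,N)\asymp\min\{1,\,N^{1/\hat q}n^{-1/2}\}^{\omega},\qquad
\omega=\frac{\kappa}{1/2-1/\hat q}.
\end{equation}
The constants depend only on $p$ and $q$.
\end{trma}

Since $\Phi$ is nonincreasing in $n$ and vanishes for $n\ge N$, the upper
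estimate in (\ref{glus}) holds for all $n\ge1$.

\begin{trma}[Poincar\'e inequality, see {\cite[\S1.1.11]{Mazya}}]
\label{poinc}
If $f$ and $\nabla^rf$ are integrable on a ball $B$ of radius $t$, then
$\|f-\pi\|_{L_1(B)}\le C(r,d)\,t^r\|\nabla^rf\|_{L_1(B)}$ for some
polynomial $\pi$ of degree less than $r$.
\end{trma}

\begin{Lem}\label{slow}
If $\psi$ is slow at $\infty$, then $F(y)=y^s\psi(y)$ has index $s$. If
$s>0$, then $F$ increases strictly to infinity on some half-line, and its
inverse has index $1/s$.
\end{Lem}
\begin{proof}
The function $u\mapsto\log F(2^u)$ is locally absolutely continuous, and
its derivative tends to $s$. So it is locally bounded, and on some
half-line its difference quotients lie in
$[s-\varepsilon,s+\varepsilon]$. The difference quotients of the inverse
function are their reciprocals.
\end{proof}

Put $h(t)=h(1)$ for $t>1$. Since $\Gamma\subset[-\frac12,\frac12]^d$, we
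have $\mu(\Gamma)\asymp1$, so that $\mu(B_t(x))\asymp h(t)$ for all
$x\in\Gamma$, $t>0$. By Lemma \ref{slow},
\begin{equation}\label{hgrowth}
h(t)/h(u)\lesssim(t/u)^{\theta+\varepsilon},\qquad0<u\le t .
\end{equation}

\begin{Lem}\label{tube}
Let $z\in\R^d\setminus\Gamma$, $0<u\le t$ and $0<s<d-\theta$. Then
\begin{gather}
\mes\{x\in B_t(z):\ d_\Gamma(x)\le u\}\lesssim u^d\,h(t)/h(u),
\label{vol}\\
\int_{B_t(z)}d_\Gamma(x)^{-s}\,dx\lesssim t^d\,d_\Gamma(z)^{-s}.\label{a1}
\end{gather}
\end{Lem}
\begin{proof}
If $d_\Gamma(x)\le u$, then $\mu(B_{2u}(x))\gtrsim h(u)$. On the other
hand, by Fubini's theorem,
$$
\int_{B_t(z)}\mu(B_{2u}(x))\,dx\lesssim u^d\mu(B_{3t}(z))
\lesssim u^dh(6t)\lesssim u^dh(t).
$$
This proves (\ref{vol}); in particular, $\mes\Gamma=0$. If
$d_\Gamma(z)\ge2t$, then $d_\Gamma\ge d_\Gamma(z)/2$ on $B_t(z)$, and
(\ref{a1}) is clear. Otherwise we use (\ref{vol}) with $u=2^{-l}t$ and
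(\ref{hgrowth}) with $\varepsilon<d-\theta-s$. Up to a constant, the
integral is at most
$t^{d-s}\sum_{l\ge0}2^{-l(d-\theta-s-\varepsilon)}
\lesssim t^dd_\Gamma(z)^{-s}$.
\end{proof}

\section{Widths of classes given by a series: the general theorem}

In this section $W$ is a subset of a Banach space $Y$, and $w_j>0$,
$N_j\ge1$ ($j\in\Z_+$) are arbitrary numbers. The constants depend only on
$p$, $q$, $d$, $\delta$ and on the parameters and constants in the
hypotheses. Note that $\delta-d\eta=\min\{r,\delta\}>0$. We set
$$
M_j=N_0+\dots+N_j,\qquad S_J=\bigl\|(w_jN_j^\eta)_{j\ge J}\bigr\|_{1/\eta}.
$$

\begin{Sup}\label{sup}
There are disjoint finite sets $I_{j,m}$ $(j,m\in\Z_+)$, elements
$e_i\in Y$ and functionals $\xi_i\in Y^*$ $(i\in I_{j,m})$, and a
continuous linear operator $P$ of finite rank $r_0$ on $Y$ with the
following properties. Let $I_m=\bigcup_jI_{j,m}$. Then for all $j$, $m$,
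$f\in W$ and $y\in l_q(I_m)$
\begin{gather}
\card I_{j,m}\lesssim2^{md}N_j,\qquad
\bigl\|(\xi_i(f))_{i\in I_m}\bigr\|_p\lesssim1,\label{analysis}\\
\Bigl\|\sum_{i\in I_m}y_ie_i\Bigr\|_Y\lesssim\|y\|_q,\label{synthesis}\\
f=Pf+\sum_{j,m\ge0}\ \sum_{i\in I_{j,m}}2^{-m\delta}w_j\,\xi_i(f)\,e_i,
\label{series}
\end{gather}
and the last series converges unconditionally in $Y$.
\end{Sup}

By H\"older's inequality, (\ref{analysis}) alone implies that
\begin{equation}\label{tail}
\bigl\|(2^{-m\delta}w_j\xi_i(f))_{j\ge J,\,i\in I_{j,m}}\bigr\|_q
\lesssim2^{-m(\delta-d\eta)}S_J,\qquad f\in W,\quad m,J\in\Z_+ .
\end{equation}

For a positive function $b$ on $[1,\infty)$ we put
$$
F_b(n)=\begin{cases}
b(n)\,n^\eta&\text{if $p\ge q$ or $\hat q\le2$},\\
b(n)\,n^{-\kappa}+b(n^{\hat q/2})&\text{if $p<q$ and $\hat q>2$}.
\end{cases}
$$

\begin{Trm}\label{general}
Let Assumption {\rm\ref{sup}} hold.
\begin{enumerate}
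\item If $J\in\Z_+$ and $n\ge r_0+\sum_{j,m<J}\card I_{j,m}$, then
$$
\vartheta_n(W,Y)\lesssim S_J+2^{-J(\delta-d\eta)}S_0 .
$$
\item Let $b$ have index $-\lambda_0$, and suppose that either
\begin{itemize}
\item[\rm(i)] $\eta<\lambda_0<\delta/d$ and $w_j\lesssim b(M_j)$, or
\item[\rm(ii)] $b(x)=x^{-\delta/d}$ and $w_j\lesssim M_j^{-\lambda'}$ for
some $\lambda'>\delta/d$.
\end{itemize}
If $p<q$ and $\hat q>2$, suppose also that
$\lambda_0+\kappa\ne\hat q\lambda_0/2$. Then
$\vartheta_n(W,Y)\lesssim F_b(n)$ for all $n$ exceeding some constant.
\end{enumerate}
\end{Trm}

\begin{proof}
For assertion 1, keep $Pf$ and the terms with $j,m<J$ in (\ref{series}).
This is a continuous linear operator of rank at most $n$, so its error on
$W$ majorizes all three widths. By (\ref{synthesis}) and (\ref{tail}), the
error is at most a constant times
$\sum_{m<J}2^{-m(\delta-d\eta)}S_J+\sum_{m\ge J}2^{-m(\delta-d\eta)}S_0$.
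We turn to assertion 2.

\smallskip
{\bf Step 1.} We divide the pairs $(j,m)$ into blocks numbered by
$s\in\Z_+$.

Under (i), fix $\varepsilon>0$ with
$(1+\varepsilon)(\lambda_0+\varepsilon)\le\delta/d-2\varepsilon$. Define
the $s$th block and the numbers $u_{s,m}$ by
$$
2^s\le2^{(1+\varepsilon)md}M_j<2^{s+1},\qquad u_{s,m}=2^{-\varepsilon md}.
$$
On this block
$w_j\lesssim b(2^s)\,2^{(1+\varepsilon)(\lambda_0+\varepsilon)md}$ by
(\ref{index}).

Under (ii), fix $\varepsilon>0$ with
$(1+\varepsilon)(\delta/d+2\varepsilon)\le\lambda'$, and use instead
$$
2^s\le2^{md}M_j^{1+\varepsilon}<2^{s+1},\qquad
u_{s,m}=2^{-\varepsilon(s-md)}.
$$
On this block $w_j\lesssim2^{-(s-md)(\delta/d+2\varepsilon)}$.

In both situations the pairs of the $s$th block satisfy $0\le md\le s$,
and
\begin{equation}\label{entries}
2^{-m\delta}w_j\lesssim b(2^s)\,u_{s,m}^2,\qquad
\sum_{0\le m\le s/d}u_{s,m}\lesssim1 .
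\end{equation}
We count the indices $i\in I_{j,m}$ with $(j,m)$ in the block. Since
$\sum_{j:\,M_j\le X}N_j\le X$, for a given $m$ their number is
$\lesssim2^su_{s,m}$ under (i), and
$\lesssim2^{md}2^{(s-md)/(1+\varepsilon)}=2^su_{s,m}^{1/(1+\varepsilon)}$
under (ii). Hence there are at most $C2^s$ of them in all, where $C\in\N$
is a constant. With $i$ running over these indices, put
$$
A_sf=\bigl(u_{s,m}\,\xi_i(f)\bigr)_i,\qquad
V_sy=\sum_i2^{-m\delta}w_j\,u_{s,m}^{-1}\,y_ie_i .
$$
Adding zero coordinates, we regard $A_sf$ and $y$ as vectors of
$\R^{C2^s}$. Now (\ref{analysis})--(\ref{series}), (\ref{entries}) and the
triangle inequality with respect to $m$ give, for $f\in W$,
\begin{equation}\label{blocks}
f=Pf+\sum_{s\ge0}V_sA_sf,\qquad\|A_sf\|_p\lesssim1,\qquad
\|V_sy\|_Y\lesssim b(2^s)\|y\|_q .
\end{equation}

{\bf Step 2.} For any $n_s\in\Z_+$ with finite sum, (\ref{blocks}) implies
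\begin{equation}\label{discr}
\vartheta_{r_0+\sum n_s}(W,Y)\lesssim\sum_{s\ge0}b(2^s)\,\Phi(n_s,C2^s).
\end{equation}
Indeed, let the subspace $L_s$ or the operator $E_s$ be extremal for
$\Phi(n_s,C2^s)$. For the Kolmogorov width take the subspace
$P(Y)+\sum V_sL_s$. For the linear width take the operator
$P+\sum V_sE_sA_s$. For the Gelfand width impose the conditions $Pf=0$ and
$E_sA_sf=0$.

\smallskip
{\bf Step 3.} Given $n\in\N$, take $n_s=C2^s$ when $2^s\le n$; the
corresponding terms of (\ref{discr}) vanish. If $p\ge q$ or $\hat q\le2$,
let all other $n_s$ be zero. As $\lambda_0>\eta$, the sum in (\ref{discr})
is $\lesssim\sum_{2^s>n}b(2^s)2^{s\eta}\lesssim F_b(n)$.

Let $p<q$ and $\hat q>2$. Take $n_s=0$ when $2^s>n^{\hat q/2}$; these
terms contribute $\lesssim b(n^{\hat q/2})$. The function
$G(x)=b(x)(x^{1/\hat q}n^{-1/2})^\omega$ has index
$\omega/\hat q-\lambda_0$, uniformly in $n$. This index is nonzero, because
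$$
\Bigl(\frac{\hat q}2-1\Bigr)\Bigl(\frac\omega{\hat q}-\lambda_0\Bigr)
=\lambda_0+\kappa-\frac{\hat q\lambda_0}2 .
$$
Let $X=n$ if the index is negative, and $X=n^{\hat q/2}$ if it is
positive. For $n<2^s\le n^{\hat q/2}$ take
$n_s=\lceil n2^{-\varepsilon'|s-\log X|}\rceil$. By (\ref{glus}) and
(\ref{index}), for small $\varepsilon'>0$ these terms contribute at most a
constant times
$$
\sum_{n<2^s\le n^{\hat q/2}}G(2^s)\,2^{\varepsilon'\omega|s-\log X|/2}
\lesssim G(X)\le G(n)+G(n^{\hat q/2})=F_b(n).
$$
In each case $r_0+\sum n_s\lesssim n$. Since $F_b(n)\asymp F_b(n')$ for
$n\asymp n'$, the assertion follows.
\end{proof}

\section{Weighted Sobolev classes on a John domain}

From now on $W=W^r_{p,g}(\Omega)$, $Y=L_{q,v}(\Omega)$ and
$$
w_j=2^{-j\delta}\varphi_g(2^{-j})\varphi_v(2^{-j})
=2^{-j(\delta-\beta)}\Psi(2^{-j}),\qquad N_j=\frac{h(1)}{h(2^{-j})}.
$$
By (\ref{hgrowth}), $1\le N_j\le N_{j+1}\lesssim N_j\lesssim2^{jd}$. Under
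a), the sequence $w_jN_j^\eta$ decays exponentially. Under b), we have
$w_jN_j^\eta\asymp j^{-\alpha-\gamma\eta}\rho(j)\tau(j)^{-\eta}$ for
$j\ge1$, and $\alpha+\gamma\eta>\eta$ by (\ref{alpha}). Then (\ref{sums}),
or (\ref{index}) if $\eta=0$, gives
\begin{equation}\label{SJ}
S_J\asymp J^\eta w_JN_J^\eta\asymp
J^{-\alpha+(1-\gamma)\eta}\rho(J)\,\tau(J)^{-\eta},\qquad J\ge1 .
\end{equation}
Thus $S_0\lesssim1$ in all cases.

We first make the John curves depend measurably on the initial point.

\begin{Lem}\label{curves}
There are numbers $0<c\le K$, depending only on $a$ and $R$, and
$K$-Lipschitz curves $\zeta_x:[0,1]\to\Omega$ $(x\in\Omega)$ such that
$\zeta_x(0)=x$, $\zeta_x(1)=x_*$, $B_{2ct}(\zeta_x(t))\subset\Omega$, and
$x\mapsto\zeta_x(t)$ is a Borel map for each $t$.
\end{Lem}
\begin{proof}
For every $y\in\Omega$ we have $B_{aT(y)}(x_*)\subset\Omega$ and
$T(y)\ge|y-x_*|$. Hence $T(y)\le R/a$ and
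$\dist(x_*,\partial\Omega)\ge aR/2$. So the curve
$\tilde\zeta_y(t)=\gamma_y(\min\{Rt/a,T(y)\})$, $0\le t\le1$, joins $y$ to
$x_*$, and $\dist(\tilde\zeta_y(t),\partial\Omega)\ge\min\{1,a/2\}Rt$. Let
$U_y$ be the open ball about $y$ whose radius is half the distance from
this compact curve to $\partial\Omega$. Choose a sequence of such balls
covering $\Omega$. If $U_y$ is the first of them that contains $x$, put
$$
\zeta_x(t)=\tilde\zeta_y(t)+(1-t)(x-y).
$$
The shift at most halves the distance to the boundary. We may take
$c=\min\{1,a/2\}R/5$ and $K=R/a+R$.
\end{proof}

For a cube $Q$ and $f\in L_1(Q)$, let $P_Qf$ be the polynomial on $\R^d$
of degree less than $r$ such that $f-P_Qf$ is orthogonal on $Q$ to all
such polynomials. Suppose that $\diam Q\asymp t$ and
$\dist(z,Q)\lesssim t$. Rescaling to the unit cube shows that
\begin{equation}\label{proj}
t^{|\nu|}\,|\partial^\nu P_Qf(z)|\lesssim t^{-d}\|f\|_{L_1(Q)},
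\qquad\nu\in\Z_+^d,\quad|\nu|<r .
\end{equation}

\begin{Lem}\label{expansion}
There are a cube $Q_*$ with closure in $\Omega$ and disjoint finite sets
$H_k$ $(k\in\Z_+)$ such that to each $i\in H_k$ there correspond balls
$$
D_i=B_{ct_i}(z_i),\qquad D_i^*=B_{2Kt_i}(z_i),\qquad2^{-k-1}<t_i\le2^{-k},
$$
a measurable function $\tilde e_i$ on $\Omega$ and a bounded linear
functional $\tilde\xi_i$ on $L_1(D_i)$ with the following properties:
\begin{enumerate}
\item $B_{2ct_i}(z_i)\subset\Omega$, $\ |\tilde e_i|\le\chi_{D_i^*}$ and
$\sum_{i\in H_k}\chi_{D_i^*}\lesssim1$;
\item $|\tilde\xi_i(f)|\lesssim2^{-k(r-d/p)}\|\nabla^rf\|_{L_p(D_i)}$ for
$f\in W$;
\item $f=P_{Q_*}f+\sum_{k\ge0}\sum_{i\in H_k}\tilde\xi_i(f)\tilde e_i$
almost everywhere in $\Omega$ for $f\in W$.
\end{enumerate}
\end{Lem}
\begin{proof}
Fix $l_0\in\N$ with $K(1-2^{-1/l_0})\le c/2$, and let $s_l=2^{-l/l_0}$,
$l\in\Z_+$. For each $l$, tile $\R^d$ by a grid of half-open cubes of
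diameter $cs_l/2$. Denote by $Q_l(x)$ the cube of this grid that contains
$\zeta_x(s_l)$. The cube $Q_*=Q_0(x)$ does not depend on $x$. Since
$|\zeta_x(s_l)-\zeta_x(s_{l+1})|\le cs_l/2$, we have
\begin{equation}\label{incl}
Q_l(x)\cup Q_{l+1}(x)\subset B_{cs_l}(\zeta_x(s_l))\subset B_{2Ks_l}(x).
\end{equation}
Put $f_l(x)=(P_{Q_l(x)}f)(x)$. Applying (\ref{proj}) to $f-f(x)$ with
$z=x$ and $\nu=0$, we see that $f_l(x)\to f(x)$ at every Lebesgue point of
$f$. Thus $f=P_{Q_*}f+\sum_l(f_{l+1}-f_l)$ almost everywhere.

For fixed $l$, the nonempty sets
$E=\{x\in\Omega:\ Q_l(x)=Q,\ Q_{l+1}(x)=Q'\}$ form a finite Borel
partition of $\Omega$. For each of them choose $x_0\in E$ and put
$z=\zeta_{x_0}(s_l)\in Q$. By (\ref{incl}),
$Q\cup Q'\subset B_{cs_l}(z)$ and $E\subset B_{2Ks_l}(z)$. On $E$ the
function $f_{l+1}-f_l$ equals the polynomial $P_{Q'}f-P_Qf$, which we
expand about $z$. Namely, for $i=(l,Q,Q',\nu)$ with $|\nu|<r$ we put
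$t_i=s_l$, $z_i=z$,
$$
\tilde e_i(x)=\chi_E(x)\Bigl(\frac{x-z}{2Kt_i}\Bigr)^\nu,\qquad
\tilde\xi_i(f)=\frac{(2Kt_i)^{|\nu|}}{\nu!}\,\partial^\nu(P_{Q'}f-P_Qf)(z).
$$
Let $H_k$ consist of the indices with $kl_0\le l<(k+1)l_0$. Then
property 3 holds. If $x\in D_i^*$, then both $Q$ and $Q'$ lie in
$B_{3Ks_l}(x)$. For given $x$ and $k$ this leaves boundedly many choices
of $i$, and property 1 follows. Finally,
$|\tilde\xi_i(f)|\lesssim t_i^{-d}\|f\|_{L_1(D_i)}$ by (\ref{proj}), and
$\tilde\xi_i$ vanishes on polynomials of degree less than $r$. Theorem
\ref{poinc} and H\"older's inequality give property 2.
\end{proof}

\begin{Lem}\label{check}
We have $W\subset Y$, and Assumption {\rm\ref{sup}} holds with
$r_0=r_0(r,d)$.
\end{Lem}
\begin{proof}
Let $i\in H_k$. Then $c2^{-k}\le d_\Gamma(z_i)\le R$. Let $j$ be the
largest integer in $[0,k]$ with $d_\Gamma(z_i)\le R2^{-j}$. We put $m=k-j$
and assign $i$ to $I_{j,m}$. Then $d_\Gamma(z_i)\asymp2^{-j}$. Since also
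$d_\Gamma(z_i)\ge2ct_i$,
\begin{equation}\label{dist}
d_\Gamma\asymp2^{-j}\ \text{ on }D_i,\qquad
d_\Gamma\lesssim2^{-j}\ \text{ on }D_i^* .
\end{equation}
Below, $j$ and $k$ are always the numbers attached to $i$. Define
$$
P=P_{Q_*},\qquad
\xi_i=\frac{2^{k(r-d/p)}}{\varphi_g(2^{-j})}\,\tilde\xi_i,\qquad
e_i=\frac{2^{kd/q}}{\varphi_v(2^{-j})}\,\tilde e_i,
$$
so that $\tilde\xi_i(f)\tilde e_i=2^{-m\delta}w_j\xi_i(f)e_i$. The weight
$v$ is bounded away from zero on compact subsets of $\Omega$, and
$v\in L_q(\Omega)$ by (\ref{muck}) and (\ref{a1}). Hence $e_i\in Y$,
$\xi_i\in Y^*$, and $P$ is continuous on $Y$.

\smallskip
{\it Proof of} (\ref{analysis}). Fix $m$. By (\ref{dist}), the inclusion
$x\in D_i$ leaves boundedly many values of $j$, and hence of $k=j+m$.
Therefore $\sum_{i\in I_m}\chi_{D_i}\lesssim1$. By Lemma \ref{expansion}
and (\ref{dist}), $|\xi_i(f)|\lesssim\|\nabla^rf/g\|_{L_p(D_i)}$, which
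gives the second inequality. The first follows from (\ref{vol}), applied
to a large ball containing $\Omega$:
$$
2^{-(j+m)d}\card I_{j,m}\lesssim\mes\bigcup_{i\in I_{j,m}}D_i
\lesssim2^{-jd}N_j .
$$

{\it Proof of} (\ref{synthesis}). By (\ref{muck}), we can fix $s$ with
$\max\{0,\beta_vq\}<s<d-\theta$, and then $0<\varepsilon<s/q-\beta_v$. By
Lemma \ref{slow} and (\ref{dist}),
$$
v(x)\lesssim\varphi_v(2^{-j})\,(2^jd_\Gamma(x))^{\varepsilon-s/q},
\qquad x\in D_i^*\cap\Omega .
$$
Moreover,
$\sum_{i\in I_m}(2^jd_\Gamma(x))^\varepsilon\chi_{D_i^*}(x)\lesssim1$.
Indeed, each $j$ gives boundedly many nonzero terms, and only those $j$
with $2^jd_\Gamma(x)\lesssim1$ occur. Consequently,
$$
v(x)\sum_{i\in I_m}|y_ie_i(x)|\lesssim
\sup_{i\in I_m}\,|y_i|\,2^{kd/q}(2^jd_\Gamma(x))^{-s/q}\chi_{D_i^*}(x).
$$
We raise this to the power $q$, replace the supremum by the sum, and
integrate. By (\ref{a1}),
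\begin{equation}\label{abs}
\Bigl\|\sum_{i\in I_m}|y_ie_i|\Bigr\|_{q,v}^q\lesssim
\sum_{i\in I_m}|y_i|^q\,2^{kd}\int_{D_i^*}(2^jd_\Gamma(x))^{-s}dx
\lesssim\sum_{i\in I_m}|y_i|^q .
\end{equation}

{\it Proof of} (\ref{series}). Let $f\in W$. By (\ref{tail}) and
(\ref{abs}), the sum of the absolute values of the terms of the series has
norm $\lesssim\sum_m2^{-m(\delta-d\eta)}S_0<\infty$ in $Y$. So the series
converges absolutely almost everywhere and, by dominated convergence,
unconditionally in $Y$. By Lemma \ref{expansion} its sum is $f-Pf$. In
particular, $f\in Y$.
\end{proof}

\begin{Lem}\label{lower}
Let $\psi_1,\dots,\psi_N\in C_0^\infty(\Omega)$ have disjoint supports,
and let $\|\nabla^r\psi_i/g\|_{L_p(\Omega)}=1$, $\|\psi_i\|_{q,v}=u_i$.
Then
$$
\vartheta_n(W,Y)\ge\vartheta_n(B^N_p({\bf u}),l^N_q)
\ge\Phi(n,N)\min_iu_i .
$$
\end{Lem}
\begin{proof}
The map $Vy=\sum y_i\psi_i/u_i$ is an isometry of $l^N_q$ into $Y$, and it
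takes $B^N_p({\bf u})$ into $W$. Norming functionals of the $\psi_i$ in
$L_{q,v}(\supp\psi_i)$ form an operator $A:Y\to l^N_q$ with $\|A\|\le1$
and $AV={\rm id}$. Given a subspace $L$, an operator $E:Y\to Y$ or an
operator $E:Y\to\R^n$ for $W$, we use $AL$, $AEV$ or $EV$, respectively,
for $B^N_p({\bf u})$. The error does not increase. The second inequality
follows by inclusion.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
It suffices to consider $n\ge n_1(\mathfrak Z_*)$. Indeed, take
$n_0(\mathfrak Z)\ge r_0$ so large that the right-hand sides are defined
and positive. Assertion 1 of Theorem \ref{general} with $J=0$ gives
$\vartheta_{r_0}\lesssim1$. Hence for $n_0\le n\le n_1$ we obtain
$1\lesssim\vartheta_{n_1}\le\vartheta_n\lesssim1$, as required.

We begin by putting cases 1, 3, 4 into a common form. Let $y(x)$ be the
inverse function of $y^\theta\psi_\Lambda(y)$ in case 1, and of
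$y^{1-\gamma}/\tau(y)$ in case 3. Using $\theta>0$ in case 1 and
(\ref{sums}) in case 3, we have, respectively, for $j\ge1$,
\begin{align*}
M_j&\asymp2^{j\theta}\psi_\Lambda(2^j),&y(M_j)&\asymp2^j,&
x^{-\lambda}\sigma(x)&=y(x)^{\beta-\delta}\Psi(1/y(x));\\
M_j&\asymp j^{1-\gamma}/\tau(j),&y(M_j)&\asymp j,&
x^{-\lambda}\sigma(x)&=y(x)^{-\alpha}\rho(y(x)).
\end{align*}
So in both cases $x^{-\lambda}\sigma(x)$ has index $-\lambda$, where
$\lambda>\eta$ by a) or (\ref{alpha}), and
\begin{equation}\label{wM}
w_j\asymp M_j^{-\lambda}\sigma(M_j).
\end{equation}
In case 4, $w_j$ decays exponentially, while
$M_j\lesssim2^{\varepsilon j}$ for every $\varepsilon>0$. Thus in all
three cases $w_j\lesssim M_j^{-\lambda'}$ for each $\lambda'<\lambda$.

Since $j_*$ is unique, $\lambda\ne\delta/d$. Put
$$
\lambda_0=\min\Bigl\{\lambda,\frac\delta d\Bigr\},\qquad
b(x)=\begin{cases}x^{-\lambda}\sigma(x)&\text{if }\lambda<\delta/d,\\
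x^{-\delta/d}&\text{if }\lambda>\delta/d.\end{cases}
$$
If $p<q$ and $\hat q>2$, then
$\theta_{j_*}=\min\{\lambda_0+\kappa,\hat q\lambda_0/2\}$, and these two
numbers differ, again because $j_*$ is unique. For all $p$, $q$ it follows
that $F_b(n)\asymp n^{-\theta_{j_*}}\sigma_{j_*}(n)$. So in cases 1, 3, 4
we must prove that $\vartheta_n\asymp F_b(n)$.

\smallskip
{\it The upper estimate.} In cases 1, 3, 4 it is given by Lemma
\ref{check} and assertion 2 of Theorem \ref{general}. In case 2 we use
assertion 1 with $J=\lfloor(\log n)/(3d)\rfloor$. This is allowed for
large $n$, since $\sum_{j,m<J}\card I_{j,m}\lesssim2^{2dJ}\le n^{2/3}$. By
(\ref{SJ}), $2^{-J(\delta-d\eta)}\lesssim S_J$, and $S_J$ has the required
order.

\smallskip
{\it The lower estimate.} Consider a ball of radius $t$ in $\Omega$ on
which $d_\Gamma\asymp u$. Translating, dilating and normalizing a fixed
bump function, we get $\psi\in C_0^\infty$ supported in this ball, with
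\begin{equation}\label{bump}
\|\nabla^r\psi/g\|_{L_p(\Omega)}=1,\qquad
\|\psi\|_{q,v}\asymp t^\delta\varphi_g(u)\varphi_v(u).
\end{equation}

Let $t=2^{-j}$, and take a maximal $7Kt$-separated subset of $\Gamma$. It
has $\gtrsim\mu(\Gamma)/h(7Kt)\gtrsim N_j$ points. For each of its points
$y$ choose $x\in\Omega$ with $|x-y|\le Kt$. The balls
$B_{ct}(\zeta_x(t))\subset B_{3Kt}(y)$ are disjoint, and
$ct\le d_\Gamma\le3Kt$ on them. By (\ref{bump}) they carry $\gtrsim N_j$
bumps of norm $\asymp w_j$, which we call the bumps of level $j$. Fix
$l_1\in\N$ with $2^{l_1}>3K/c$. We use only levels divisible by $l_1$, so
that all the supports are disjoint.

{\it Cases} 1, 3, 4. For every $N\in\N$ there are $N$ disjointly supported
bumps of norm $\gtrsim b(N)$. If $\lambda>\delta/d$, we obtain them from
$N$ disjoint balls of radius $\asymp N^{-1/d}$ in $B_c(x_*)$, where
$d_\Gamma\asymp1$. Let $\lambda<\delta/d$. Since $N_{j+1}\asymp N_j$, the
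levels $j\le J$ supply $\gtrsim M_J$ bumps. For the least $J$ for which
they supply at least $N$ bumps we have $M_J\lesssim N$, because either
$J=0$ or $M_J\lesssim M_{J-1}\lesssim N$. By (\ref{wM}) and (\ref{index}),
the norms of these bumps are $\asymp b(M_j)\gtrsim b(N)$.

Lemma \ref{lower} now gives $\vartheta_n\gtrsim b(N)\Phi(n,N)$ for all
$N$. Take $N=2n$ and, if $p<q$ and $\hat q>2$, also
$N=2\lceil n^{\hat q/2}\rceil$. By Theorems \ref{ps} and \ref{kg},
$\vartheta_n\gtrsim F_b(n)$.

{\it Case} 2. Let $N=2\lceil n^{\max\{1,\hat q/2\}}\rceil$. Since
$\theta>0$, there is a multiple $J\asymp\log n$ of $l_1$ such that every
level $j\ge J$ has at least $N$ bumps. If $p\le q$, then
$\Phi(n,N)\asymp1$ by Theorems \ref{ps} and \ref{kg}, and Lemma
\ref{lower} for the level $J$ gives $\vartheta_n\gtrsim w_J\asymp S_J$. If
$p>q$, we use all the bumps of levels $J,J+l_1,\dots,2J$. After any $n$ of
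them are removed, at least half of each level remains. Lemma \ref{lower},
Theorem \ref{ps} and (\ref{SJ}) yield
$$
\vartheta_n\gtrsim
\Bigl(\sum_{J\le j\le2J,\ l_1\mid j}N_jw_j^{1/\eta}\Bigr)^\eta
\asymp J^\eta w_JN_J^\eta\asymp S_J .
$$
As $J\asymp\log n$, in both situations (\ref{SJ}) gives the required
estimate.
\end{proof}

\renewcommand{\refname}{\footnotesize REFERENCES}
\end{document}
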